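\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pb}{^\star}
\newcommand{\Jpi}{\mathcal{J}\pi}
\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Null Lagrangians on Lie algebroids]{Null Lagrangians on Lie algebroids and the failure of de~Rham's theorem for Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The null Lagrangians of a field theory on a Lie algebroid are identified with closed forms on the algebroid. We then ask whether the action on closed space-times determines the cohomology class of the form. For a Lie algebra, this is the question whether flat connections detect its cohomology. The answer is negative for all but countably many unimodular Lie algebras. For a unimodular algebraic Lie algebra, in particular a nilpotent one, it is positive if and only if the structure constants can be chosen to be algebraic numbers. As a consequence, the continuous cohomology of a connected Lie group does not in general inject into the cohomology of the underlying discrete group.
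\end{abstract}

\maketitle

\section{Introduction}

Starting from Weinstein's mechanics on Lie algebroids~\cite{Weinstein}, Mart\'{\i}nez~\cite{Martinez} built a variational calculus whose fields are Lie algebroid morphisms defined on the tangent bundle of space-time. He noticed that every field then solves the Euler--Lagrange equations of the Chern--Simons Lagrangian. He left open the problem of finding all Lagrangians with this property, which are called null.

For maps into a manifold the description of null Lagrangians has two halves. The local half says that they are given by closed forms~\cite{AnDu,BaCuOl}. The global half is de~Rham's theorem: if the action vanishes on every closed space-time, then the form is exact, so that the Lagrangian is a divergence. We will see that the local half holds for every Lie algebroid (Theorem~\ref{null}). Our main subject is the global half.

The essential case is that of a Lie algebra $\g$, where the fields are flat connections. The question is then whether every non-zero class in $H^*(\g)$ is non-zero on some flat connection over some closed manifold. This is the problem of the non-triviality of the characteristic classes of $\g$-structures, which arose in the 1970s in the theory of foliations (see~\cite[Chapter~3]{Fuks}). Its version for a Lie group $G$ asks whether continuous cohomology injects into the cohomology of the discrete group $G^\delta$; see~\cite{Stasheff,Milnor} for this comparison. The answer is known to be positive when $G$ has a cocompact lattice, and hence for semisimple groups~\cite{Borel}. For nilpotent groups, Haefliger~\cite{Haefliger} identified the homology of $G^\delta$ with that of $\g$ regarded as a Lie algebra over~$\Q$. We know of no earlier example with a negative answer.

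We will prove that the answer is negative for all but countably many unimodular Lie algebras (Theorem~\ref{countable}). Among the unimodular algebraic ones we determine the exceptions exactly: \emph{de~Rham's theorem holds for $\g$ if and only if $\g$ has a basis whose structure constants are algebraic numbers} (Theorem~\ref{criterion}). Both results have versions for Lagrangians of Chern--Simons type in three dimensions, in which unimodularity is not needed. Both also give Lie groups whose continuous cohomology does not inject (Theorem~\ref{groups}). For instance, there is a family $\n_\lambda$ of seven-dimensional nilpotent Lie algebras such that
$$
\int_N A^1\wedge\cdots\wedge A^7=0
$$
for every flat $\n_\lambda$-connection $A$ on every closed oriented $7$-manifold precisely when $\lambda$ is transcendental.

The reason is the following. A flat connection on a closed manifold is described by finitely many equations, so it can follow a generic bracket when that bracket is deformed. The derivative of the connection then provides a primitive which does not exist on the Lie algebra.

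Several earlier results are close to ours in form or in method. Theorem~\ref{null} is related to the computation of the local BRST cohomology of AKSZ sigma models by Barnich and Grigoriev~\cite{BaGr}. Theorems~\ref{countable} and~\ref{criterion} are cohomological counterparts of Winkelmann's theorem that only countably many simply connected Lie groups have lattices~\cite{Winkelmann}, and of Malcev's rationality criterion~\cite{Malcev}. Algebraic structure constants also characterize the nilpotent groups with approximate lattices, by a theorem of Machado~\cite{Machado}, and our positive result uses the same restriction of scalars. The passage from rigidity to countability is familiar from Cheeger--Simons classes~\cite{ChSi}. The discontinuous homomorphisms defined by derivations of a field are taken from Borel and Tits~\cite{BoTi}.

\smallskip

Section~\ref{preliminaries} recalls the variational calculus and some facts about Lie algebras. In section~\ref{lagrangians} we classify null Lagrangians, and in section~\ref{invisible} we introduce the classes that no field detects. The two main theorems are proved in sections~\ref{generic} and~\ref{algebraic}, and are applied to Lie groups in section~\ref{discrete}. Section~\ref{examples} contains examples, including those of the lowest possible dimension and degree.

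\subsection*{Notation}
Manifolds are smooth and second countable, and Lie algebras are real and finite dimensional. The pullback of forms by a bundle map $\Phi$ is written $\Phi\pb$. The field of real algebraic numbers is denoted by $k$. Since it is real closed, the $k$-points of a variety defined over $k$ are dense among its real points~\cite{BoCoRo}. We refer to this as the \emph{transfer principle}.

\section{Preliminaries on Lie algebroids}
\label{preliminaries}

\subsection*{Fields and Euler--Lagrange equations}
We follow~\cite{Martinez}. Let $E\to M$ be a Lie algebroid with exterior differential $d$. A vector bundle map between Lie algebroids is a morphism when its pullback commutes with $d$. A section $\sigma$ of $E$ has a local flow $\Psi_s$ of automorphisms of $E$, covering a flow $\psi_s$ on $M$, and
$$
\frac{d}{ds}\Psi_s\pb\theta=\Psi_s\pb(i_\sigma d\theta+d\,i_\sigma\theta).
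$$

Let $N$ be an $r$-manifold with a volume form $\omega$, and let $\pi\colon E\to TN$ be a fiberwise surjective morphism over a fiber bundle $M\to N$. Sections of $\ker\pi$ are called vertical. A \emph{field} is a morphism $\Phi\colon TN\to E$ with $\pi\circ\Phi=\mathrm{id}$, and a local field is a field over an open subset of $N$. A \emph{jet} at $m\in M$ is a linear right inverse of $\pi|_{E_m}$. A Lagrangian is a function $L$ on the manifold $\Jpi$ of jets.

Take coordinates $x^a$ on $N$ with $\omega=dx^1\wedge\cdots\wedge dx^r$, and fibered coordinates $(x^a,u^I)$ on $M$. Take a local basis $\{e_a,e_\alpha\}$ of $E$ in which $e_a$ projects to $\partial/\partial x^a$ and $e_\alpha$ is vertical. A jet has the form $\partial/\partial x^a\mapsto e_a+y^\alpha_ae_\alpha$. In terms of the structure functions $\rho$ and $C$ of $E$, the Euler--Lagrange expressions are
$$
\delta L_\alpha=\frac{d}{dx^a}\Bigl(\pd{L}{y^\alpha_a}\Bigr)
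-(C^\gamma_{a\alpha}+C^\gamma_{\beta\alpha}y^\beta_a)\pd{L}{y^\gamma_a}
-\rho^I_\alpha\pd{L}{u^I}.
$$
If $\sigma$ is vertical and has compact support lying over the domain of $\Phi$, then
\begin{equation}\label{variation}
\frac{d}{ds}\Big|_{s=0}\int L(\Psi_s\circ\Phi)\,\omega=-\int\sigma^\alpha\,\delta L_\alpha\,\omega .
\end{equation}

For an arbitrary Lie algebroid $E$, a morphism $TN\to E$ is the same as a field of the projection $TN\times E\to TN$. We call it a field with values in $E$.

\subsection*{Lie algebras}
We write a Lie algebra as $\g=(V,\mu)$, where $V=\R^n$ and $\mu$ is the bracket. A field with values in $\g$ is a $V$-valued $1$-form $A$ such that
\begin{equation}\label{MC}
dA+A\pb\mu=0 .
\end{equation}
Locally $A=g^{-1}dg$ for a map $g$ into a Lie group with Lie algebra $\g$, and $g$ is unique up to a left translation. For a $\g$-module $W$, the pullback $A\pb$ is a chain map from the Chevalley--Eilenberg complex $C^*(\g,W)$ to the $W$-valued forms on $N$ with the covariant differential $d_A$.

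The algebra $\g$ is \emph{unimodular} if $\tr\ad x=0$ for all $x$, or equivalently if $d$ vanishes on $C^{n-1}(\g)$. In that case a non-zero $n$-form $\vol$ is not exact, and we call its class the volume class. Moreover, the wedge product puts the complexes $C^*(\g,W)$ and $C^{n-*}(\g,W^*)$ in duality. This gives \emph{Poincar\'e duality}: for each non-exact cocycle $c$ with values in $W$ there is a cocycle $c'$ with values in $W^*$ such that $\langle c\wedge c'\rangle=\vol$.

\subsection*{Deformations}
The derivative of a curve of Lie brackets through $\mu$ is a cocycle in $C^2(\g,\g)$. The space $B^2(\mu)$ of coboundaries is the tangent space $\mathfrak{gl}(V)\cdot\mu$ to the orbit of $\mu$ under $GL(V)$; see~\cite{NiRi}.

\begin{lemma}\label{orbit}
Let $\mu_s$ be a smooth family of Lie brackets parametrized by a connected manifold. Suppose that $\dim B^2(\mu_s)$ is constant and that, at each $s$, all first derivatives of the family lie in $B^2(\mu_s)$. Then the brackets $\mu_s$ are all isomorphic.
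\end{lemma}
\begin{proof}
Restrict the family to a path. The maps $T\mapsto T\cdot\mu_t$ have constant rank, so $\dot\mu_t=T_t\cdot\mu_t$ for a smooth curve $T_t$ in $\mathfrak{gl}(V)$. Let $g_t$ solve $\dot g_t=T_tg_t$ with $g_0=1$. Then $\mu_t$ and $g_t\cdot\mu_0$ solve the same linear initial value problem, so they are equal.
\end{proof}

\section{Null Lagrangians}
\label{lagrangians}

A Lagrangian is \emph{null} if $\delta L=0$ along every local field. To exploit this condition we need a large supply of local fields.

\begin{lemma}\label{fields}
Every jet is the value of a local field. Moreover, let $\Phi$ be a local field, $p$ a point of its domain, $(f_{ab})$ a symmetric matrix and $(\sigma^\alpha)$ a vector. Then there is a local field with the same values of $u^I$, $y^\alpha_a$ and $\partial_bu^I$ at $p$, for which $\partial_by^\alpha_a(p)$ is increased by $\sigma^\alpha f_{ab}$.
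\end{lemma}
\begin{proof}
For a section $\sigma$ of $E$, define $\Theta_\sigma\colon E\times T\R\to E$ on the domain of its flow by
$$
\Theta_\sigma(v,s,\dot s)=\Psi_s(v)+\dot s\,\sigma(\psi_s(m)),\qquad v\in E_m .
$$
We have $\Theta_\sigma\pb\theta=\Psi_s\pb\theta+ds\wedge\Psi_s\pb i_\sigma\theta$, and therefore
$$
d\,\Theta_\sigma\pb\theta
=\Psi_s\pb d\theta+ds\wedge\Psi_s\pb(i_\sigma d\theta+d\,i_\sigma\theta)-ds\wedge\Psi_s\pb d\,i_\sigma\theta
=\Theta_\sigma\pb d\theta .
$$
So $\Theta_\sigma$ is a morphism. Start from the zero vector of $E_m$ and apply $\Theta_{e_1},\dots,\Theta_{e_r}$ in turn. The result is a morphism $T\R^r\to E$ defined near the origin. Since the flows of the $e_a$ project to the coordinate translations, it is a local field through $m$.

Now let $\Phi$ be a local field, $\sigma$ a vertical section and $f$ a function with $f(p)=0$. Then $\Theta_\sigma\circ(\Phi,Tf)=\Psi_f\circ\Phi+\sigma\otimes df$ is a local field near $p$, whose jet at $p$ has coordinates $y^\alpha_a+\sigma^\alpha\partial_af$. Finitely many such changes reach every jet over the given point. If also $df_p=0$, then $\Psi_f\circ\Phi$ agrees with $\Phi$ to first order at $p$. Taking $f$ with Hessian $(f_{ab})$ gives the second assertion.
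\end{proof}

An $r$-form $\Omega$ on $E$ defines a Lagrangian $L_\Omega$ by $L_\Omega(\phi)\,\omega=\phi\pb\Omega$ for $\phi\in\Jpi$. Up to sign, the elements of the local basis of $r$-forms give the minors of all sizes of the matrix $(y^\alpha_a)$, including the constant $1$. These polynomials are linearly independent, so the map $\Omega\mapsto L_\Omega$ is injective.

\begin{theorem}\label{null}
A Lagrangian is null if and only if it equals $L_\Omega$ for a closed $r$-form $\Omega$ on $E$. Hence the null Lagrangians modulo the divergences $L_{d\eta}$ form the space $H^r(E)$.
\end{theorem}
\begin{proof}
Let $L$ be null. The change described in Lemma~\ref{fields} adds the term
$$
\frac{\partial^2L}{\partial y^\alpha_a\,\partial y^\beta_b}\,\sigma^\beta f_{ab}
$$
to $\delta L_\alpha$ at $p$. Thus, at every jet, the Hessian of $L$ in the variables $y$ is skew in $a,b$. Each higher derivative of $L$ in these variables is then skew in all its latin indices, and consequently in all its greek indices. In particular those of order greater than $r$ vanish. By Taylor's formula, $L$ is a combination of minors whose coefficients are functions on $M$. So $L=L_\Omega$ locally, and by injectivity also globally.

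For any $r$-form $\Omega$ we have $L_\Omega(\Psi_s\circ\Phi)\,\omega=\Phi\pb\Psi_s\pb\Omega$. Its derivative at $s=0$ is $\Phi\pb i_\sigma d\Omega+d\,\Phi\pb i_\sigma\Omega$. Comparison with~\eqref{variation} gives
$$
\sigma^\alpha(\delta L_\Omega)_\alpha\,\omega=-\Phi\pb i_\sigma d\Omega .
$$
By Lemma~\ref{fields} and injectivity, $L_\Omega$ is null if and only if $i_\sigma d\Omega=0$ for all vertical $\sigma$. Since $d\Omega$ has degree $r+1$ and $E/\ker\pi$ has rank $r$, this means that $d\Omega=0$.
\end{proof}

\section{Invisible classes}
\label{invisible}

A closed $r$-form on a Lie algebroid $E$ thus gives a null Lagrangian for fields with values in $E$, on all $r$-dimensional space-times at once.

\begin{definition}
A class $[\Omega]\in H^r(E)$ is \textbf{invisible} if $\int_N\Phi\pb\Omega=0$ for every field $\Phi\colon TN\to E$ on every closed oriented $r$-manifold $N$.
\end{definition}

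By Thom's theorem~\cite{Thom}, the real homology of any space is spanned by images of fundamental classes of closed oriented manifolds. So $[\Omega]$ is invisible if and only if $\Phi\pb\Omega$ is exact for every field on a closed manifold of any dimension. In this form the definition extends to coefficients: a class $[c]\in H^*(\g,W)$ is invisible if $A\pb c$ is $d_A$-exact for every field $A$ on a closed manifold. We say that \emph{de~Rham's theorem holds} for $E$, in a given degree or in all degrees, if $0$ is the only invisible class with trivial coefficients there.

\begin{proposition}\label{low}
De~Rham's theorem holds for every Lie algebra in degrees at most~$2$.
\end{proposition}
\begin{proof}
Degree $0$ is trivial. In degree $1$, use the fields $x\,dt$ on the circle $\R/\Z$, with $x\in\g$.

Let $c$ be a non-exact $2$-cocycle and let $\g\oplus\R z$ be the central extension it defines. Then $z$ lies in the derived algebra, so $\exp z$ is a product of commutators in the simply connected group of the extension. Hence there is a flat bundle with this group over a compact oriented surface with one boundary circle, whose boundary holonomy is $\exp z$. Trivialize it near the boundary so that the connection form is $\pm z\,dt$. The trivialization extends over the surface because the group is simply connected.

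Write the connection form as $A+\zeta z$. The field $A$ vanishes near the boundary, so it extends by zero over a capping disc. Since $d\zeta=-A\pb c$, we get $\int A\pb c=\pm1$.
\end{proof}

Our invisible classes will all come from $H^2(\g,\g)$. Let $T^*\g=\g\ltimes\g^*$ be the semidirect product given by the coadjoint representation.

\begin{proposition}\label{transfer}
Suppose that $H^2(\g,\g)$ contains a non-zero invisible class. Then so does $H^3(T^*\g)$. If $\g$ is unimodular, its volume class is also invisible.
\end{proposition}
\begin{proof}
Let $\kappa$ represent the class. Given a field $A$ on a closed manifold, write $A\pb\kappa=d_Aa$.

The complex $C^*(T^*\g)$ is the direct sum of the shifted complexes $C^{*-q}(\g,\bigwedge^q\g)$. So $\kappa$ defines a non-exact $3$-cocycle $\Omega_\kappa$ on $T^*\g$. A field with values in $T^*\g$ is a pair $(A,B)$, where $A$ is a field with values in $\g$ and $B$ is a $\g^*$-valued $1$-form with $d_AB=0$. It pulls $\Omega_\kappa$ back to
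$$
\langle A\pb\kappa\wedge B\rangle=d\langle a\wedge B\rangle .
$$

If $\g$ is unimodular, choose a cocycle $c'$ with $\langle\kappa\wedge c'\rangle=\vol$. Then $A\pb\vol=d\langle a\wedge A\pb c'\rangle$.
\end{proof}

\section{Deformations of the bracket}
\label{generic}

In this section we encode a bracket together with a field as a point of a finite-dimensional analytic set, and we move that point.

\subsection*{Holonomy cocycles}
Fix a Euclidean norm on $V$. Every Lie bracket is isomorphic, by rescaling, to one with $\|\mu\|<1$. Write $*_\mu$ for the Baker--Campbell--Hausdorff product. Choose $\epsilon>0$ so that, for all such brackets, products of at most six vectors of norm less than $\epsilon$ converge and are associative. These products are given by convergent power series in $\mu$ and in the vectors.

Let $\mathcal K$ be a finite simplicial complex. We define $Z(\mathcal K)$ as the set of pairs $(\mu,\xi)$ of the following kind. The first entry is a Lie bracket with $\|\mu\|<1$. The second assigns a vector $\xi_{ij}\in V$ of norm less than $\epsilon$ to each ordered pair of vertices lying in a common simplex. We require that
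$$
\xi_{ij}*_\mu\xi_{jl}=\xi_{il}
$$
whenever $i,j,l$ lie in a common simplex. Thus $Z(\mathcal K)$ is a real analytic subset of an open set in a Euclidean space.

Let $A$ be a field with values in $(V,\mu)$ on a closed manifold. Cover the manifold by finitely many small geodesically convex balls $U_i$. On each of them $A=e^{-X_i}de^{X_i}$, where the maps $X_i\colon U_i\to V$ can be made as small as we please by refining the cover. The maps $\xi_{ij}=X_i*_\mu(-X_j)$ are constant on the connected sets $U_i\cap U_j$. We obtain a point $(\mu,\xi)\in Z(\mathcal K)$, where $\mathcal K$ is the nerve of the cover. We call it a \emph{holonomy cocycle} of $A$.

\begin{lemma}\label{follow}
Let $(\mu_s,\xi^s)$ be a smooth curve in $Z(\mathcal K)$ which at $s=0$ is a holonomy cocycle of $A$. Then $A\pb\dot\mu$ is $d_A$-exact, where a dot denotes the derivative at $s=0$.
\end{lemma}
\begin{proof}
Keep the maps $X_i$ fixed, and use the bracket $\mu_s$ to define
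$$
A_i^s=e^{-X_i}de^{X_i}=\frac{1-e^{-\ad X_i}}{\ad X_i}\,dX_i,
\qquad
Y^s_{ij}=(-X_i)*\xi^s_{ij}*X_j .
$$
Both depend smoothly on $s$, with $A^0_i=A$ and $Y^0_{ij}=0$. The form $A^s_i$ satisfies~\eqref{MC} for $\mu_s$ on $U_i$, and hence $d_A\dot A_i=-A\pb\dot\mu$.

We have $e^{\xi^s_{ij}}e^{X_j}=e^{X_i}e^{Y^s_{ij}}$ with $\xi^s_{ij}$ constant. So $A^s_j$ is the gauge transform of $A^s_i$ by $e^{Y^s_{ij}}$. Also $Y^s_{ij}*Y^s_{jl}=Y^s_{il}$. Differentiating these relations, we find
$$
\dot A_j-\dot A_i=d_A\dot Y_{ij},\qquad \dot Y_{ij}+\dot Y_{jl}=\dot Y_{il}.
$$
A partition of unity gives maps $w_i\colon U_i\to V$ with $\dot Y_{ij}=w_j-w_i$. The forms $\dot A_i-d_Aw_i$ then agree on overlaps. They define a global form $a$ with $d_Aa=-A\pb\dot\mu$.
\end{proof}

\subsection*{The generic Lie algebra}
We will use {\L}ojasiewicz's theorem that a semianalytic subset of a real analytic manifold is a countable union of connected analytic submanifolds (see~\cite{BiMi}).

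\begin{theorem}\label{countable}
Outside a countable set of isomorphism classes, every Lie algebra $\g$ has the following properties.
\begin{enumerate}
\item $H^2(\g,\g)$ contains a non-zero invisible class.
\item De~Rham's theorem fails for $T^*\g$ in degree $3$.
\item If $\g$ is unimodular, its volume class is non-zero and invisible, so that de~Rham's theorem fails for $\g$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{transfer} it suffices to prove (1), and we may fix the dimension $n$.

We first construct the exceptional set. There are countably many finite complexes $\mathcal K$. For each of them, write $Z(\mathcal K)$ as a countable union of analytic submanifolds $S$ on which $\dim B^2(\mu)$ is constant. On such an $S$ the spaces $B^2(\mu)$ form an analytic vector bundle. Therefore
$$
S'=\{(\mu,\xi)\in S\ :\ \dot\mu\in B^2(\mu)\text{ for every }(\dot\mu,\dot\xi)\in T_{(\mu,\xi)}S\}
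$$
is an analytic subset of $S$. Write $S'$ in turn as a countable union of connected analytic submanifolds. Their tangent vectors are tangent to $S$, so by Lemma~\ref{orbit} the isomorphism class of $\mu$ is constant on each of them. Hence only countably many classes occur on the sets $S'$.

Now suppose that $\g=(V,\mu)$ does not satisfy (1). Then the kernels of the maps $A\pb$ on $H^2(\g,\g)$ have zero intersection. This space is finite dimensional, so finitely many of the kernels already have zero intersection. Taking a disjoint union, with components of possibly different dimensions, we get a single field $A$ for which $A\pb$ is injective on $H^2(\g,\g)$.

A holonomy cocycle $(\mu,\xi)$ of $A$ lies on one of the manifolds $S$. For every tangent vector $(\dot\mu,\dot\xi)$ to $S$ at this point, $A\pb\dot\mu$ is exact by Lemma~\ref{follow}. By injectivity $\dot\mu\in B^2(\mu)$. Thus $(\mu,\xi)\in S'$, and $\g$ belongs to the exceptional set.
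\end{proof}

\section{Algebraic Lie algebras}
\label{algebraic}

We call $\g$ \emph{algebraic} if it is isomorphic to the Lie algebra of a linear algebraic group over $\R$. Nilpotent Lie algebras and perfect Lie algebras are algebraic and unimodular, and $T^*\g$ is algebraic whenever $\g$ is. We say that $\g$ is \emph{defined over $k$} if its structure constants in some basis are algebraic numbers.

\subsection*{Derivations of the real field}
A derivation of $\R$ is an additive map $D\colon\R\to\R$ such that $D(st)=sD(t)+tD(s)$. It vanishes on $k$ and can be prescribed freely on a transcendence basis. Let $D\mu$ be the cochain obtained by applying $D$ to the structure constants. Applying $D$ to the Jacobi identity shows that $D\mu$ is a cocycle.

\begin{proposition}\label{derivations}
If $\g$ is algebraic, then $[D\mu]\in H^2(\g,\g)$ is invisible for every derivation $D$. If all these classes are zero, then $\g$ is defined over $k$.
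\end{proposition}
\begin{proof}
Let $G\subset GL_m(\R)$ be an algebraic group with Lie algebra $\g$, and let $b_\alpha$ be the matrices of the basis. The formula $\iota(t)=t+\varepsilon Dt$ defines a ring homomorphism from $\R$ to the dual numbers $\R[\varepsilon]$, where $\varepsilon^2=0$. Apply $\iota$ to the coefficients of the polynomials in the ideal of $G$. This base change is a smooth group scheme over $\R[\varepsilon]$, and its points form a closed subgroup $\hat G$ of $GL_m(\R[\varepsilon])$.

The Lie algebra of $\hat G$ is the free $\R[\varepsilon]$-module with basis $\iota(b_\alpha)$, and its bracket in that basis is $\mu+\varepsilon D\mu$. Reduction modulo $\varepsilon$ gives an extension of Lie groups
$$
1\longrightarrow 1+\varepsilon\g\longrightarrow\hat G\longrightarrow G\longrightarrow1 .
$$
As an extension of abstract groups it is split by $g\mapsto\iota(g)$.

Let $A$ be a field. On a cover by convex balls write $A=g_i^{-1}dg_i$, so that $g_i=c_{ij}g_j$ with constants $c_{ij}\in G$. The constants $\iota(c_{ij})$ again form a cocycle. The systems of smooth lifts $\hat g_i$ of the $g_i$ with $\hat g_i=\iota(c_{ij})\hat g_j$ are the sections of a bundle of affine spaces, so such a system exists. The forms
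$$
\hat g_i^{-1}d\hat g_i=(A^\alpha+\varepsilon a^\alpha)\,\iota(b_\alpha)
$$
define a global solution of~\eqref{MC} for the bracket $\mu+\varepsilon D\mu$. The coefficient of $\varepsilon$ in that equation reads $d_Aa+A\pb(D\mu)=0$. This proves the first assertion.

For the second, let $S$ be the Zariski closure over $k$ of the point $\mu$. It is an irreducible variety of Lie brackets with generic point $\mu$. In particular $S$ is smooth at $\mu$. Its tangent vectors at $\mu$ are given by the derivations $k(\mu)\to\R$. These extend to $\R$, so $T_\mu S$ consists of the cochains $D\mu$, and by hypothesis it lies in $B^2(\mu)$.

Consider the smooth points $\mu'$ of $S$ with $\dim B^2(\mu')=\dim B^2(\mu)$ and $T_{\mu'}S\subset B^2(\mu')$. They form a constructible set defined over $k$ which contains the generic point. So this set contains a Zariski neighborhood of $\mu$. Lemma~\ref{orbit} then shows that all real points of $S$ near $\mu$ are isomorphic to $\mu$. By the transfer principle, one of them has coordinates in $k$.
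\end{proof}

\subsection*{Construction of fields}
For the converse we use standard facts on algebraic and arithmetic groups~\cite{PlRa}, together with the following theorem of Borel~\cite{Borel}. Every real semisimple Lie algebra is the real Lie algebra of a simply connected algebraic group $S_0$ over $\Q(\sqrt2)$ such that $S_0(\Z[\sqrt2])$ is discrete and cocompact in $S_0(\R)$.

\begin{proposition}\label{construction}
Let $\g$ be algebraic and defined over $k$. Then there is a field $A$ on a closed manifold $Y$ such that $A\pb\colon H^*(\g)\to H^*(Y;\R)$ is injective.
\end{proposition}
\begin{proof}
\textit{Reductions.} Take an algebraic group with Lie algebra $\g$, and a basis with structure constants in $k$. They come from a smooth group scheme, with a basis of its Lie algebra, over a finitely generated $k$-subalgebra of $\R$. By the transfer principle this subalgebra has a $k$-homomorphism to $k$. Specializing, we get an algebraic group $G$ over $k$ with real Lie algebra $\g$, which we may take to be connected.

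We may also assume that $\g$ is unimodular. Otherwise we replace $G$ by $G\ltimes\mathbb G_a$, where $G$ acts through the character $(\det\operatorname{Ad})^{-1}$. The new Lie algebra is unimodular, and its projection to $\g$ is split and hence injective in cohomology.

Write $G=U\rtimes H$, with $U$ unipotent and $H$ reductive. After a finite covering we have $H=S\times\mathbb G_m^{\,l}\times T$, where $S$ is semisimple and simply connected and $T$ is a torus with $T(\R)$ compact. Let $S_0$ be Borel's group for the real Lie algebra of $S$. The Lie algebras of $S$ and $S_0$ are isomorphic over $\R$, and therefore over $k$ by the transfer principle. So we may take $S=S_0$. Then
$$
\Gamma_0=S_0(\Z[\sqrt2])\times\langle1+\sqrt2\,\rangle^l
$$
is discrete and cocompact in $H(\R)$.

\textit{The manifold.} Choose a number field $F\subset k$ containing $\sqrt2$, over which all these groups and an embedding $G\subset GL_m$ are defined. Let $\mathcal O$ be its ring of integers. The group $\Delta=U\cap GL_m(\mathcal O)$ is a cocompact lattice in the nilpotent Lie group
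$$
U(F\otimes_\Q\R)=U(\R)\times U' ,
$$
where $U'$ collects the other archimedean places of $F$.

Since $1+\sqrt2$ is a unit, $\Gamma_0$ lies in an arithmetic subgroup of $H(F)$. So a subgroup $\Gamma$ of finite index lies in $GL_m(\mathcal O)$ and normalizes $\Delta$. An automorphism that preserves a lattice has determinant $\pm1$. Passing again to finite index, we may assume that $\Gamma$ lies in the identity component $H(\R)^0$ and acts on $U(\R)\times U'$ with determinant $1$. It acts on $U(\R)$ with determinant $1$, because $\g$ is unimodular. Hence it preserves a left invariant volume form $\eta$ on $U'$.

Let $\Delta\rtimes\Gamma$ act on $X=(U(\R)\times U')\times H(\R)^0$ by
$$
\delta\gamma\cdot(u,h)=(\delta\,\gamma u\gamma^{-1},\gamma h).
$$
The action is free and proper. The quotient $Y$ is a closed manifold, fibered over $\Gamma\backslash H(\R)^0$ with a nilmanifold as fiber.

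\textit{The field.} The map $((u_1,u'),h)\mapsto(u_1h,u')$ identifies $X$ with $G(\R)^0\times U'$. The action on the first factor is by left translations. So the Maurer--Cartan form of that factor descends to a field $A$ on $Y$. The form $\eta$ descends to a closed form, and $A\pb\vol\wedge\eta$ is a volume form on $Y$. Consequently $A\pb\vol$ is not exact. If $c$ is a non-exact cocycle of $\g$, then $c\wedge c'=\vol$ for some cocycle $c'$, so $A\pb c$ is not exact either.
\end{proof}

\begin{theorem}\label{criterion}
For an algebraic Lie algebra $\g$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The structure constants of $\g$ in some basis are algebraic numbers.
\item[(b)] De~Rham's theorem holds for $T^*\g$ in degree $3$.
\end{enumerate}
They imply the next condition.
\begin{enumerate}
\item[(c)] De~Rham's theorem holds for $\g$ in all degrees.
\end{enumerate}
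If $\g$ is unimodular, all three are equivalent to each other and to the following.
\begin{enumerate}
\item[(d)] There is a field $A$ on a closed oriented manifold $N$ of dimension $\dim\g$ with $\int_NA\pb\vol\neq0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (a) holds, Proposition~\ref{construction} applies to $T^*\g$ and to $\g$, and gives (b) and (c). In the unimodular case the volume class is non-zero, so (c) implies (d).

If (a) fails, Proposition~\ref{derivations} gives a non-zero invisible class in $H^2(\g,\g)$. By Proposition~\ref{transfer}, (b) then fails, and so does (d) when $\g$ is unimodular.
\end{proof}

\section{Lie groups made discrete}
\label{discrete}

Let $G$ be a connected Lie group and $K$ a maximal compact subgroup. By van Est's theorem, the continuous cohomology $H^*_c(G;\R)$ is the cohomology of the invariant forms on the contractible manifold $G/K$. The comparison map
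\begin{equation}\label{comparison}
H^*_c(G;\R)\longrightarrow H^*(G^\delta;\R)
\end{equation}
has the following description~\cite{Dupont}. A map from a closed oriented manifold $N$ to $BG^\delta$ is a flat $G$-bundle on $N$. The image of $[\Omega]$ takes on it the value $\int_Nf^*\Omega$, where $f$ is any section of the associated bundle with fiber $G/K$. By Thom's theorem these values determine the image.

\begin{theorem}\label{groups}
Let $G$ be a connected Lie group with unimodular Lie algebra $\g$. The map~\eqref{comparison} is not injective if $\g$ lies outside the countable set of Theorem~\ref{countable}, or if $\g$ is algebraic and not defined over $k$. If $G$ is simply connected and nilpotent, the map is injective if and only if $\g$ is defined over $k$.
\end{theorem}
\begin{proof}
Let $\Omega$ be an invariant volume form on $G/K$. An invariant form of degree one less equals $i_x\Omega$ for some $x\in\g$ fixed by $K$. Its differential is $-\tr(\ad x)\,\Omega=0$. So $[\Omega]\neq0$ in $H^*_c(G;\R)$.

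Consider a flat bundle over a closed oriented manifold $N$ of dimension $\dim G/K$. A section $f$ is a reduction $Q\to N$ of the bundle to $K$. The flat connection form restricts to a field $A$ on the closed oriented manifold $Q$. Integration along the fibers shows that $\int_QA\pb\vol$ is a fixed non-zero multiple of $\int_Nf^*\Omega$. Under either hypothesis the volume class of $\g$ is invisible, so $[\Omega]$ lies in the kernel of~\eqref{comparison}.

If $G$ is simply connected and nilpotent, then $K$ is trivial and a flat bundle with a section is a field. So the kernel is exactly the set of invisible classes, and Theorem~\ref{criterion} applies.
\end{proof}

\section{Examples}
\label{examples}

\subsection*{A nilpotent family}
Let $(a_1,a_2,a_3)=(1,\lambda,-1-\lambda)$. Let $\n_\lambda$ have basis $e_1,e_2,e_3,f_1,f_2,f_3,z$ and non-zero brackets
$$
[e_1,e_2]=f_3,\quad[e_2,e_3]=f_1,\quad[e_3,e_1]=f_2,\quad[e_i,f_i]=a_iz .
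$$
The Jacobi identity amounts to $a_1+a_2+a_3=0$. Put $W=\n_\lambda/[\n_\lambda,\n_\lambda]$. The bracket induces a map $W\otimes\bigwedge^2W\to\R z$, that is, an endomorphism of $W$ up to a factor, and its eigenvalues are the $a_i$. So $\n_\lambda$ is defined over $k$ exactly when $\lambda\in k$. By Theorem~\ref{criterion}, its volume class is invisible exactly when $\lambda$ is transcendental. For example, the map~\eqref{comparison} for the simply connected group is injective when $\lambda=\sqrt2$ and is not injective when $\lambda=\log2$.

This family also shows that unimodularity is needed for (c) to imply (a). Extend $\n_\lambda$ by the derivation with eigenvalues $1,2,3$ on $e_i,f_i,z$. The result is algebraic and has cohomology only in degrees $0$ and $1$. So it satisfies (c) for every $\lambda$.

\subsection*{The smallest Lie algebras}
Let $\mathfrak s_\lambda=\R\ltimes\R^3$, where the generator acts by $\diag(1,\lambda,-1-\lambda)$ and $\lambda>0$. These algebras are unimodular, and each isomorphism class occurs for finitely many $\lambda$. A field consists of four $1$-forms with
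$$
d\tau=0,\qquad d\alpha_i=-a_i\,\tau\wedge\alpha_i\quad(i=1,2,3),
$$
where the $a_i$ are as above. By Theorem~\ref{countable}, for all but countably many $\lambda$ these equations force $\int_N\tau\wedge\alpha_1\wedge\alpha_2\wedge\alpha_3=0$ on every closed oriented $4$-manifold.

De~Rham's theorem cannot fail for a Lie algebra of smaller dimension. By Proposition~\ref{low}, only the volume classes of the six unimodular algebras of dimension $3$ need checking. These algebras are algebraic and defined over $\Q$.

The hypothesis in Theorem~\ref{criterion} that $\g$ be algebraic cannot be dropped. Let $b_1,b_2$ be the two roots in $(0,1)$ of the irreducible polynomial $t^3-6t^2+5t-1$, and let $\lambda=\log b_2/\log b_1$. This number is irrational, because $b_1$ and $b_2$ are distinct and have the same non-zero height. So it is transcendental by the Gelfond--Schneider theorem, and $\mathfrak s_\lambda$ violates (a). Yet the mapping torus of the companion matrix is a compact quotient of the group of $\mathfrak s_\lambda$, so (d) holds, and (c) follows by Poincar\'e duality.

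\subsection*{Chern--Simons theory}
The natural pairing is an invariant metric on $T^*\g$, and the corresponding Chern--Simons Lagrangian of~\cite{Martinez} is a multiple of $\Omega_\mu$. For algebraic $\g$, the invisible Lagrangian $\Omega_{D\mu}$ is thus obtained by applying $D$ to the coefficients of the Chern--Simons Lagrangian.

For $\n_\lambda$ with $\lambda$ transcendental, every $D\mu$ is a multiple of $\partial\mu/\partial\lambda$. By Proposition~\ref{derivations} the class of this cocycle is therefore non-zero and invisible. So
$$
(A^{e_2}\wedge A^{f_2}-A^{e_3}\wedge A^{f_3})\wedge B_z
$$
is a null Lagrangian with non-zero cohomology class whose action vanishes on every closed oriented $3$-manifold. Six-dimensional examples follow from Theorem~\ref{countable}, applied to the algebras $\R\ltimes\R^2$ given by $\diag(1,\lambda)$. By Proposition~\ref{low}, degree $3$ is the lowest possible.

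\subsection*{Systems with symmetry}
Let $P\to M$ be a principal bundle over a closed oriented manifold, with connected unimodular structure group $G$. Let $\Omega$ be the form of top degree on $E=TP/G$ determined by $\vol$ and a volume form on $M$. In a local trivialization the forms on $E$ are forms on $M$ with values in $C^*(\g)$. By unimodularity, taking the coefficient of $\vol$ is a well defined chain map to the forms on $M$. So $\Omega$ is not exact.

A field $TN\to E$ restricts to a field with values in $\g$ on each regular fiber of its base map $N\to M$. By the theorems of Sard and Fubini, the action of $\Omega$ is the integral over $M$ of the actions of $\vol$ on these fibers. Hence de~Rham's theorem fails for $TP/G$ whenever the volume class of $\g$ is invisible.

\section{Conclusions and outlook}

The null Lagrangians of the variational problem of~\cite{Martinez} are the closed forms on the Lie algebroid. In contrast with the standard theory, their actions on closed space-times need not determine their cohomology classes. For unimodular Lie algebras this failure is the rule, and for the algebraic ones among them it occurs exactly when the structure constants cannot be chosen algebraic.

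Three questions remain open. First, we have no criterion for non-algebraic Lie algebras. The family $\mathfrak s_\lambda$ shows that the exceptional set involves the exponential function, and we do not know whether it contains $\mathfrak s_{\sqrt2}$. Second, we have not described all the invisible classes of a Lie algebra for which de~Rham's theorem fails. Third, our arguments are finite dimensional, and they do not decide the corresponding problem for the Lie algebra of formal vector fields.

\end{document}
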